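\documentclass[a4paper,10pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Approximate electromagnetic shaping of a levitating liquid metal\\ in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The inverse shaping problem asks for an inductor whose magnetic field gives a prescribed form to a levitating drop of liquid metal. In three dimensions, Pierre and Rouy showed that it may have no solution, even for an analytic target. We prove that it is always approximately solvable. For any smooth target with connected exterior, and any $\alpha<1$, a current supported in an arbitrarily small remote open set produces an exact equilibrium of the same volume, as close as we wish to the target in $C^{1,\alpha}$. This equilibrium is moreover the unique global minimizer of the energy in any given bounded container. No symmetry, smallness or restriction on the genus is needed. The result is sharp in the H\"older scale: approximation in $C^2$ fails, already for a ball under gravity.
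\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The inverse shaping problem, framework}

An alternating magnetic field of high frequency does not penetrate a liquid metal, and it exerts a pressure on its surface. This effect is used to levitate and shape melts without contact. We ask which forms can be obtained in this way, in the standard three-dimensional model \cite{PierreRoche,PierreRouy}.

The following data are fixed throughout:
\begin{itemize}
\item a surface tension $\sigma>0$ and a real analytic potential $G:\R^3\to\R$ (for gravity, $G$ is a positive multiple of $x_3$);
\item a bounded open set $D\subset\R^3$, the container;
\item a nonempty open set $\omega\subset\R^3$ with $\overline\omega\cap\overline D=\emptyset$, in which the currents flow.
\end{itemize}
We call \emph{shape} a nonempty bounded open set $\Omega$ of class $C^\infty$ whose exterior $\Omega^e=\R^3\setminus\overline\Omega$ is connected. On $\partial\Omega$, $n$ is the outward normal, $A=\nabla n$ is the second fundamental form and $H=\operatorname{tr}A$.

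An \emph{inductor} is a divergence-free field $j\in C_c^\infty(\omega;\R^3)$. In empty space it creates the field $B_j=\curl(\Gamma*j)$, where $\Gamma(x)=1/(4\pi|x|)$ and the permeability is set to $1$. When the metal fills a shape $\Omega\Subset D$, the field becomes $B_{j,\Omega}=(B_j+\nabla\psi)\one_{\Omega^e}$, where
\begin{equation}\label{Neumann}
\Delta\psi=0\ \text{ in }\Omega^e,\qquad \partial_n\psi=-B_j\cdot n\ \text{ on }\partial\Omega,\qquad \psi\to0\ \text{ at infinity}.
\end{equation}
The shape $\Omega$ is an \emph{equilibrium} for $j$ if, for some constant $p$,
\begin{equation}\label{Equilibrium}
\sigma H+G+\tfrac12|B_{j,\Omega}|^2=p\quad\text{ on }\partial\Omega .
\end{equation}
This is the Euler--Lagrange equation, at fixed volume, of the energy
\begin{equation}\label{Energy}
\mathcal E_j(\Omega)=\sigma P(\Omega)+\int_\Omega G\,dx+\mathcal M_j(\Omega),
\end{equation}
where $P$ is the perimeter in $\R^3$ and
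\begin{equation}\label{Magnetic}
\mathcal M_j(\Omega)=\min\Big\{\frac12\int_{\R^3}|b|^2\,dx\ :\ b\in L^2(\R^3;\R^3),\ \dv b=0,\ b=-B_j\text{ a.e. in }\Omega\Big\}.
\end{equation}
For a shape, the minimum is reached at $b=B_{j,\Omega}-B_j$ (Lemma \ref{Lem-Dual}), and it equals the usual term $-\frac12\int|B_{j,\Omega}|^2$ up to a constant independent of $\Omega$. Formula \eqref{Magnetic} has the advantage of making sense for every measurable set.

\begin{definition}
A shape $\Omega$ is $\varepsilon$-close to $\Omega_0$ in $C^{1,\alpha}$ if $\Omega=\Phi(\Omega_0)$ for a smooth diffeomorphism $\Phi$ of $\R^3$ with $\|\Phi-\Id\|_{C^{1,\alpha}}\leq\varepsilon$. Closeness in $C^2$ is defined in the same way.
\end{definition}

In general, a given target $\Omega_0$ is not an equilibrium for any inductor \cite{PierreRouy}. One is thus led to the following questions, which to our knowledge have remained open in three dimensions.
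\begin{enumerate}
\item[\bf Q1.] ({\bf approximate shaping}) Is every shape $\Omega_0\Subset D$ a limit of exact equilibria of the same volume?
\item[\bf Q2.] ({\bf selection by the energy}) Can these equilibria be chosen stable? Can one even arrange that the direct problem, which is the minimization of $\mathcal E_j$ at fixed volume, has no other solution?
\item[\bf Q3.] ({\bf order of the approximation}) How many derivatives of the target can be approximated?
\end{enumerate}
Theorem \ref{Thm-Main} answers {\bf Q1} and {\bf Q2} positively. Together with Theorem \ref{Thm-C2}, it answers {\bf Q3} in the H\"older scale.

\subsection{Main results}

\begin{center}\fbox{\textbf{Approximation in $C^{1,\alpha}$}}\end{center}

We begin with a statement that only involves the surface. The function $\phi$ below will be the trace of the magnetic potential.

\begin{proposition}\label{Prop-Surface}
Let $\Omega_0\Subset D$ be a shape, $\alpha\in(0,1)$ and $\varepsilon>0$. There exist a shape $\Omega_1\Subset D$ with analytic boundary $S$, an analytic function $\phi$ on $S$ and $p\in\R$ such that $|\Omega_1|=|\Omega_0|$, $\Omega_1$ is $\varepsilon$-close to $\Omega_0$ in $C^{1,\alpha}$,
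\begin{equation}\label{Surface-Eq}
\sigma H+G+\tfrac12|\nabla_S\phi|^2=p\quad\text{ on }S,
\end{equation}
and the operator
\begin{equation}\label{Def-L}
L=-\sigma\Delta_S+W,\qquad W=-\sigma|A|^2+\partial_nG-A(\nabla_S\phi,\nabla_S\phi),
\end{equation}
is positive definite on $L^2(S)$.
\end{proposition}

On a given surface, \eqref{Surface-Eq} is an eikonal equation for $\phi$, which usually has no smooth solution. We take $\phi$ rapidly oscillating, so that the equation holds in the mean, and we absorb the oscillating part of the magnetic pressure by a small corrugation of the surface. The corrugation is concave exactly where the field is strong. We show that this correlation makes $L$ positive. Our main result is the following.

\begin{theorem}\label{Thm-Main}
Let $\Omega_0\Subset D$ be a shape, $\alpha\in(0,1)$ and $\varepsilon>0$. There exist an inductor $j$ supported in $\omega$, a shape $\Omega_*\Subset D$ and $c>0$ with the following properties.
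\begin{enumerate}
\item[(i)] $|\Omega_*|=|\Omega_0|$, and $\Omega_*$ is $\varepsilon$-close to $\Omega_0$ in $C^{1,\alpha}$.
\item[(ii)] $\Omega_*$ is an equilibrium for $j$.
\item[(iii)] Every set $\Omega\subset D$ of finite perimeter with $|\Omega|=|\Omega_0|$ satisfies
\begin{equation}\label{Minimality}
\mathcal E_j(\Omega)\geq\mathcal E_j(\Omega_*)+c\,|\Omega\triangle\Omega_*|^2 .
\end{equation}
\item[(iv)] The flux of $B_{j,\Omega_*}$ through every closed curve contained in $\Omega_*$ is zero.
\end{enumerate}
\end{theorem}

In particular, drops of any genus and any knot type occur as unique energy minimizers.

\begin{remark}\rm
Some container is needed in (iii), since under gravity the energy is not bounded from below in $\R^3$. The set $D$ may be arbitrarily large, and $\Omega_*$ does not touch $\partial D$.
\end{remark}

\begin{remark}\rm
When $\Omega$ has handles, \eqref{Neumann} corresponds to a metal which carries no net current along them. For eddy currents, it is more natural to require that the fluxes through the handles vanish. This adds constraints in \eqref{Magnetic}, so it can only increase the energy. By (iv), it changes neither the field nor the energy of $\Omega_*$. Hence (ii), and (iii) for smooth competitors, hold with both conventions.
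\end{remark}

Two difficulties arise in passing from Proposition \ref{Prop-Surface} to Theorem \ref{Thm-Main}. First, currents in $\omega$ can only approximate the required field. The positivity of $L$ allows us to correct this error by moving the surface. Second, \eqref{Minimality} involves rough competitors, possibly far from $\Omega_*$. We bound $\mathcal M_j$ from below by a volume integral, we calibrate the resulting functional near $\partial\Omega_*$, and we choose the inductor so that its field is very strong in most of the remaining part of $D$.

\begin{center}\fbox{\textbf{Obstruction in $C^2$}}\end{center}

\begin{theorem}\label{Thm-C2}
Let $\Omega_0\Subset D$ be a shape whose boundary is diffeomorphic to a sphere. Assume that $\sigma H+G$ reaches its maximum over $\partial\Omega_0$ at exactly one point. Then there is $\varepsilon_0>0$ such that no shape $\varepsilon_0$-close to $\Omega_0$ in $C^2$ is an equilibrium for any inductor.
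\end{theorem}

This applies to every ball in a nonzero gravity field. The obstruction is of the type found in \cite{PierreRouy}: the field has to vanish at two points at least. We only check that it survives $C^2$ limits.

\subsection{Bibliographical comments}

The inverse problem was solved in two dimensions by Henrot and Pierre \cite{HenrotPierre89}; see also Felici and Brancher \cite{FeliciBrancher}. There, the modulus of a tangent field determines the field up to its sign, and analytic curves can be shaped under explicit conditions. The closest earlier work is that of Pierre and Rouy \cite{PierreRouy}. For surfaces homeomorphic to the sphere, they characterize the solvability of the eikonal equation in $C^1$, they solve the analytic axisymmetric case, and they show that analytic perturbations of a shapable surface need not be shapable. Inductors that bring the equilibrium near a target are computed by numerical optimization, see for instance \cite{CanelasRocheHerskovits}. Theorem \ref{Thm-Main} shows that in three dimensions the distance to the target has infimum zero.

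For the variational formulation we refer to Crouzeix \cite{Crouzeix}, and for the passage from a positive shape Hessian to local minimality to Dambrine and Pierre \cite{DambrinePierre}. In the plane and without surface tension, Descloux \cite{Descloux91,Descloux94} proved that smooth simply connected equilibria are unstable, while cusped ones with concave sides are stable. This effect of concavity is classical in plasma confinement \cite{Cusped}, and our positivity argument is an averaged form of it.

Several of our tools are known. Corrugations go back to Nash \cite{Nash}, and the duality proof of Runge's theorem to Lax and Malgrange \cite{Lax,Malgrange}. The scheme made of a local Cauchy--Kovalevskaya solution, a robustness property and a Runge approximation is that of Enciso and Peralta-Salas \cite{EncisoPeralta}. Strictly stable surfaces are known to be local minimizers \cite{GrosseBrauckmann,MorganRos}, and calibrations whose length decreases quadratically away from the interface are used in \cite{FHLS,HenselLaux}. We give a full proof of the version that we need, because it must be uniform in the field. Finally, for (iv) we use Brouwer's theorem to upgrade an approximate controllability property to finitely many exact nonlinear constraints, as is done in \cite{ELP} for the shape derivative of a parabolic functional.

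\subsection{Further comments and open problems}

\paragraph{Open problem \#1.} Our proof gives no bound on $j$. What is the smallest current needed to reach the precision $\varepsilon$?

\paragraph{Open problem \#2.} The proof of Theorem \ref{Thm-C2} does not apply to polyphase inductors, whose pressure is a sum of several squares. Does Theorem \ref{Thm-Main} then hold with approximation in $C^\infty$? For a single phase, does it hold in $W^{2,q}$ for all finite $q$? The curvatures in our construction only converge weakly.

\subsection{Outline}

Proposition \ref{Prop-Surface} is proved in Section \ref{Sec-Surface}. Section \ref{Sec-Inductor} contains four lemmas and the proof of Theorem \ref{Thm-Main}. Theorem \ref{Thm-C2} is proved in Section \ref{Sec-C2}.

\section{The problem on the surface}\label{Sec-Surface}

\subsection{Normal graphs}

Let $\Omega\Subset D$ be a shape with boundary $S$ and induced metric $g$. Let $d$ be the signed distance to $S$, positive in $\Omega^e$, and let $\pi$ be the projection on $S$, defined near $S$. Fix a cut-off function $\kappa$ with small support, equal to $1$ near $0$. For $h$ small in $C^1(S)$, the map
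\[
\Phi_h(y)=y+\kappa(d(y))\,h(\pi(y))\,n(\pi(y))
\]
is a diffeomorphism of $\R^3$, and $\|\Phi_h-\Id\|_{C^{m,\alpha}}\leq C_m\|h\|_{C^{m,\alpha}}$. We set $\Omega^h=\Phi_h(\Omega)$. Its boundary is $\{x+h(x)n(x):x\in S\}$, and an index $h$ denotes the geometric quantities of this surface pulled back to $S$. Differentiating the parametrization twice gives
\begin{equation}\label{Graph}
A_h=-(n\cdot n_h)\nabla^2h+\mathcal B(x,h,\nabla h),\qquad
H_h=-\mathcal A(x,h,\nabla h):\nabla^2h+\mathcal R(x,h,\nabla h).
\end{equation}
Here $g_h$, $n_h$, $\mathcal B$, $\mathcal A$, $\mathcal R$ are smooth functions of $(x,h,\nabla h)$, analytic if $S$ is analytic. At $(x,0,0)$ they are equal to $g$, $n$, $A$, $g^{-1}$, $H$ respectively. We also recall that the derivative of $H_h$ at $h=0$ is $-\Delta_S-|A|^2$.

We shall perform three successive deformations of this type. Each one can be taken arbitrarily small in $C^{1,\alpha}$ once the previous ones are fixed, so their composition is arbitrarily close to the identity.

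\subsection{Proof of Proposition \ref{Prop-Surface}}

Approximate the signed distance to $\partial\Omega_0$ by a polynomial, in the $C^3$ norm of a tubular neighbourhood. The small level sets of this polynomial are analytic normal graphs over $\partial\Omega_0$ with $C^2$-small height. By the intermediate value theorem, one of them encloses the volume $|\Omega_0|$. We may therefore assume that $S_0=\partial\Omega_0$ is analytic. In this proof, $\nabla$, $\Delta$, $A$, $H$ and $n$ refer to $S_0$.

Choose $p_0$ so large that $f=p_0-\sigma H-G$ satisfies
\begin{equation}\label{Choice-f}
f>0\quad\text{ and }\quad \frac{f^2}{2\sigma}-2f|A|-\sigma|A|^2-|\partial_nG|\geq1\quad\text{ on }S_0 .
\end{equation}
Fix $q=\max\{4,2/(1-\alpha)\}$, so that $W^{2,q}(S_0)\subset C^{1,\alpha}(S_0)$.

\paragraph{First step: an oscillating approximate solution.}
Let $\theta$ be the restriction of $x_1$ to $S_0$. It is analytic and nonconstant on each component, so $\nabla\theta\neq0$ almost everywhere. For integers $k\geq1$, set
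\[
a_k=\big(|\nabla\theta|^2+k^{-1/4}\big)^{-1/2},\qquad e_k=a_k\nabla\theta,\qquad c_k=\cos(2k\theta).
\]
Then $|e_k|\leq1$, and $e_k\to e:=\nabla\theta/|\nabla\theta|$ almost everywhere, hence in every $L^r$ with $r<\infty$. Moreover $\|a_k\|_{C^2}+\|a_k^2\|_{C^2}\leq Ck^{3/4}$. Integrating by parts against functions supported in $\{\nabla\theta\neq0\}$, which are dense in $L^1$, we get
\begin{equation}\label{Weak}
c_k\rightharpoonup0,\qquad c_k^2\rightharpoonup\tfrac12\qquad\text{ weakly-$*$ in }L^\infty(S_0).
\end{equation}
Define the analytic functions
\[
\phi_k=\frac{2\sqrt f\,a_k}{k}\sin(k\theta),\qquad w_k=-\frac{f\,a_k^2}{4\sigma k^2}\cos(2k\theta).
\]
We have $\|\phi_k\|_{C^0}+\|w_k\|_{C^1}=O(k^{-1/4})$ and, uniformly on $S_0$,
\begin{equation}\label{Expansions}
\nabla\phi_k\otimes\nabla\phi_k=2f(1+c_k)\,e_k\otimes e_k+O(k^{-1/4}),\qquad
\nabla^2w_k=\frac f\sigma\,c_k\,e_k\otimes e_k+O(k^{-1/4}).
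\end{equation}
In particular $w_k$ is bounded in $C^2$, and it tends to $0$ in $C^{1,\alpha}$ by interpolation. By \eqref{Graph} and \eqref{Expansions}, uniformly on $S_0$,
\[
\sigma H_{w_k}+G(x+w_kn)+\tfrac12|\nabla\phi_k|^2_{g_{w_k}}-p_0
=-f-fc_k|e_k|^2+f(1+c_k)|e_k|^2+o(1).
\]
The right-hand side is $f(|e_k|^2-1)+o(1)$, which tends to $0$ in $L^q$.

\paragraph{Second step: an exact solution.}
Let $\Lambda>0$ be a constant to be fixed. For $(r,s)$ near $0$ in $W^{2,q}(S_0)\times\R$, we put
\[
h=w_k+r,\qquad \phi=(1+\Lambda r)\phi_k .
\]
The factor $1+\Lambda r$ strengthens the field where the surface moves outwards. Define
\[
\mathcal N_k(r,s)=\Big(\sigma H_h+G(x+hn)+\tfrac12|\nabla\phi|^2_{g_h}-p_0-s,\ \ |\Omega_0^h|-|\Omega_0|\Big)\in L^q(S_0)\times\R .
\]
By the first step, $\mathcal N_k(0,0)\to0$. The functions $\nabla^2w_k$, $\phi_k$, $\nabla\phi_k$ are uniformly bounded, and $W^{2,q}\subset C^1$. Hence, for fixed $\Lambda$ and large $k$, the maps $\mathcal N_k$ are bounded in $C^2$ on a ball independent of $k$. Their differential at the origin is
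\[
(r,s)\longmapsto\Big(\mathcal L_kr-s,\ \int_{S_0}r\det(I+w_kA)\Big),
\]
where
\[
\mathcal L_kr=-\sigma\mathcal A(x,w_k,\nabla w_k):\nabla^2r+\beta_k\cdot\nabla r+\gamma_kr
+\Lambda|\nabla\phi_k|^2_{g_{w_k}}r+\Lambda\phi_k\langle\nabla\phi_k,\nabla r\rangle_{g_{w_k}} .
\]
The coefficients $\beta_k$ and $\gamma_k$ do not depend on $\Lambda$, and they are bounded in $L^\infty$ by a constant $C_1$ independent of $k$. We fix $\Lambda$ such that $2\Lambda\min f\geq 1+C_1+C_1^2/(4\sigma)$.

We claim that, for large $k$, this differential has a uniformly bounded inverse. The principal part of $\mathcal L_k$ converges to $-\sigma\Delta$ in operator norm and the other terms are compact, so the differential is Fredholm of index $0$. It is thus enough to exclude a subsequence of pairs $(r_k,s_k)$ of norm $1$ whose images tend to $0$.

Along a further subsequence, $r_k\to r$ weakly in $W^{2,q}$ and strongly in $C^1$, $s_k\to s$, and $(\beta_k,\gamma_k)\rightharpoonup(\beta,\gamma)$ weakly-$*$ in $L^\infty$. Since $|\nabla\phi_k|^2\rightharpoonup2f$ by \eqref{Weak}--\eqref{Expansions}, and $\phi_k\to0$, we obtain
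\[
-\sigma\Delta r+\beta\cdot\nabla r+\gamma r+2\Lambda fr=s,\qquad \int_{S_0}r=0 .
\]
Multiplying by $r$ and using the choice of $\Lambda$, we find $r=0$, and then $s=0$. Hence $r_k\to0$ in $C^1$ and $s_k\to0$, so that $\Delta r_k\to0$ in $L^q$. It follows that $r_k\to0$ in $W^{2,q}$, a contradiction.

Consequently, for large $k$, the map $z\mapsto z-D\mathcal N_k(0)^{-1}\mathcal N_k(z)$ is a contraction of a ball of radius $O(\|\mathcal N_k(0)\|)$. This gives zeros of $\mathcal N_k$, which we now denote by $(r_k,s_k)$, tending to $0$ in $W^{2,q}\times\R$. Set
\[
h_k=w_k+r_k,\qquad \widetilde\phi_k=(1+\Lambda r_k)\phi_k .
\]
Then $h_k\to0$ in $C^{1,\alpha}$. For fixed $k$, the function $h_k\in W^{2,q}$ solves a quasilinear elliptic equation that is analytic in all its arguments. It is smooth by \cite[Theorem 9.19]{GT} and bootstrapping, and therefore analytic \cite{Morrey}. Thus $\Omega_0^{h_k}$, $\widetilde\phi_k$ and $p_0+s_k$ have all the required properties, except possibly the positivity of $L$.

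\paragraph{Last step: positivity.}
Let $W_k$ be the potential \eqref{Def-L} of this solution, pulled back to $S_0$. By \eqref{Graph}, \eqref{Expansions} and the convergence $r_k\to0$ in $W^{2,4}$, we have, in $L^4(S_0)$,
\[
A_{h_k}=A-\frac f\sigma\,c_k\,e\otimes e+o(1),\qquad
\nabla\widetilde\phi_k\otimes\nabla\widetilde\phi_k=2f(1+c_k)\,e\otimes e+o(1).
\]
Also $g_{h_k}\to g$ and $n_{h_k}\to n$ uniformly. Hence, in $L^2(S_0)$,
\begin{align*}
W_k&=-\sigma\Big|A-\frac f\sigma c_k\,e\otimes e\Big|^2+\partial_nG-2f(1+c_k)\Big(A(e,e)-\frac f\sigma c_k\Big)+o(1)\\
&=-\sigma|A|^2+\partial_nG-2fA(e,e)+\frac{f^2}\sigma\big(c_k^2+2c_k\big)+o(1).
\end{align*}
By \eqref{Weak} and \eqref{Choice-f}, $W_k$ converges weakly in $L^2$ to
\[
\overline W=\frac{f^2}{2\sigma}-2fA(e,e)-\sigma|A|^2+\partial_nG\ \geq1 .
\]
Suppose that, for infinitely many $k$, there is $v_k$ with $\|v_k\|_{L^2(S_0)}=1$ and
\[
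\int_{S_0}\big(\sigma|\nabla v_k|^2_{g_{h_k}}+W_kv_k^2\big)\,d\mathrm{vol}_{g_{h_k}}\leq0 .
\]
On a compact surface, $\|v\|_{L^4}^2\leq C\|v\|_{L^2}\|v\|_{H^1}$. Since $W_k$ is bounded in $L^2$, the sequence $v_k$ is bounded in $H^1$. A subsequence converges in $L^4$ to some $v$ with $\|v\|_{L^2}=1$, and we get $0\geq\int\overline Wv^2\geq1$. This contradiction shows that $L$ is positive definite for large $k$. \qed

\section{Realization by a remote inductor}\label{Sec-Inductor}

We fix $\Omega_1$, $S$, $\phi$ and $p$ as in Proposition \ref{Prop-Surface}. From now on, $d$, $\pi$ and $\Phi_h$ refer to $S$.

\subsection{A lower bound for the magnetic energy}

\begin{lemma}\label{Lem-Dual}
Let $j$ be an inductor and let $\Omega_*\Subset D$ be a shape. Let $\Psi\in C^1(\R^3)$ coincide in $\Omega_*^e$ with the solution of \eqref{Neumann} for $\Omega_*$. Then $\mathcal M_j(\Omega_*)$ is reached at $b=B_{j,\Omega_*}-B_j$ and, for every measurable $\Omega\subset D$,
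\[
\mathcal M_j(\Omega)-\mathcal M_j(\Omega_*)\geq\frac12\int_D(\one_\Omega-\one_{\Omega_*})\,|B_j+\nabla\Psi|^2\,dx .
\]
\end{lemma}

\begin{proof}
Since $\Psi=O(|x|^{-1})$ and $\nabla\Psi=O(|x|^{-2})$, the field $\nabla\Psi$ is orthogonal to all divergence-free fields of $L^2$. For $b$ admissible in \eqref{Magnetic}, we thus have
\[
\int_{\R^3}|b|^2=\int_{\R^3}|b-\nabla\Psi|^2-\int_{\R^3}|\nabla\Psi|^2\geq\int_\Omega|B_j+\nabla\Psi|^2-\int_{\R^3}|\nabla\Psi|^2 .
\]
For $\Omega=\Omega_*$, the field $b=-B_j\one_{\Omega_*}+\nabla\Psi\one_{\Omega_*^e}$ is divergence-free by \eqref{Neumann}, and it gives equality.
\end{proof}

\subsection{The applied field and its perturbations}

By the Cauchy--Kovalevskaya theorem, there is a function $U$, harmonic near $S$, with $U=\phi$ and $\partial_nU=0$ on $S$. After multiplication by a cut-off function, we may assume that $U\in C_c^\infty(\R^3)$. Since $\Delta U$ vanishes near $S$, the functions
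\[
u_0=-\Gamma*(\one_{\Omega_1^e}\Delta U),\qquad \psi_0=-\Gamma*(\one_{\Omega_1}\Delta U)
\]
are smooth on $\R^3$, and $U=u_0+\psi_0$. The function $u_0$ is harmonic near $\overline{\Omega_1}$, while $\psi_0$ is harmonic in $\Omega_1^e$ and tends to $0$ at infinity. In other words, $\Omega_1$ is an equilibrium in the applied field $\nabla u_0$.

Differentiating $\nabla U\cdot n=0$ along $\nabla_S\phi$ gives
\begin{equation}\label{Normal-Derivative}
\partial_n\big(\tfrac12|\nabla U|^2\big)=-A(\nabla_S\phi,\nabla_S\phi)\quad\text{ on }S .
\end{equation}
We fix $\delta_0>0$ such that $\{|d|<2\delta_0\}$ is a tubular neighbourhood of $S$, the set $\{d\leq2\delta_0\}$ is contained in $D$, and $u_0$ is harmonic in $\{d<2\delta_0\}$.

\begin{lemma}\label{Lem-IFT}
There is a neighbourhood $\mathcal U$ of $u_0$ in $C^6_b(\R^3)$ such that one can associate with each $u\in\mathcal U$ a triple $(h_u,p_u,\Psi_u)\in C^{3,\alpha}(S)\times\R\times C^2(\R^3)$ with the following properties. The set $\Omega_u=\Omega_1^{h_u}$ has volume $|\Omega_1|$, the function $\Psi_u$ is harmonic in $\Omega_u^e$ and tends to $0$ at infinity, and
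\begin{equation}\label{Perturbed}
\partial_n(u+\Psi_u)=0,\qquad \sigma H+G+\tfrac12|\nabla(u+\Psi_u)|^2=p_u\qquad\text{ on }\partial\Omega_u .
\end{equation}
The triple is equal to $(0,p,\psi_0)$ for $u=u_0$, and it depends continuously on $u$ in $C^{3,\alpha}(S)\times\R\times C^2(\overline D)$. If $u$ is smooth, so is $h_u$.
\end{lemma}

\begin{proof}
For $h$ small in $C^{3,\alpha}(S)$, let $\psi$ be the decaying harmonic function outside $\Omega_1^h$ such that $u+\psi$ has zero normal derivative on $\partial\Omega_1^h$. Then $\widehat\psi=\psi\circ\Phi_h$ solves
\[
\dv(M_h\nabla\widehat\psi)=0\ \text{ in }\Omega_1^e,\qquad M_h\nabla(\widehat\psi+u\circ\Phi_h)\cdot n=0\ \text{ on }S,
\]
where $M_h=\det(D\Phi_h)\,(D\Phi_h)^{-1}(D\Phi_h)^{-T}$ is the identity outside $D$. We work in the space of functions of $C^{3,\alpha}(\overline{\Omega_1^e})$ that are harmonic outside a fixed large ball and tend to $0$ at infinity. By Schauder theory, the exterior Neumann problem is an isomorphism on this space for $h=0$. Its coefficients depend smoothly on $h$, and $(u,h)\mapsto u\circ\Phi_h$ is of class $C^1$ with values in $C^{3,\alpha}$. Hence $\widehat\psi$ is a $C^1$ function of $(u,h)$; see \cite[Chapter 5]{HenrotPierreBook} for this classical argument. It follows that
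\[
\mathcal F(u,h,s)=\Big(\sigma H_h+\big(G+\tfrac12|\nabla(u+\psi)|^2\big)\circ\Phi_h-p-s,\ \ |\Omega_1^h|-|\Omega_1|\Big)
\]
is of class $C^1$ with values in $C^{1,\alpha}(S)\times\R$. Moreover $\mathcal F(u_0,0,0)=0$.

Let $\psi'$ be the shape derivative of $\psi$ at $(u_0,0)$ in the direction $h$. It is harmonic in $\Omega_1^e$ and tends to $0$ at infinity. Differentiating the boundary condition, and using $\partial_n^2U=-\Delta_S\phi$ on $S$, we find
\[
\partial_n\psi'=-h\,\partial_n^2U+\nabla_Sh\cdot\nabla_S\phi=\dv_S(h\nabla_S\phi).
\]
In view of \eqref{Normal-Derivative}, the differential of $\mathcal F$ in $(h,s)$ at $(u_0,0,0)$ is
\[
(h,s)\longmapsto\Big(Lh+\nabla_S\phi\cdot\nabla_S\psi'-s,\ \int_Sh\Big).
\]
The term containing $\psi'$ is bounded with values in $C^{2,\alpha}(S)$, hence compact. So this operator is Fredholm of index $0$. If $(h,s)$ belongs to its kernel, we multiply the first component by $h$ and obtain
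\[
0=\int_ShLh-\int_S\psi'\,\partial_n\psi'=\int_ShLh+\int_{\Omega_1^e}|\nabla\psi'|^2 .
\]
Thus $h=0$ and $s=0$. The implicit function theorem now provides $h_u$ and $p_u=p+s_u$.

Let $E:C^{3,\alpha}(\overline{\Omega_1^e})\to C^{3,\alpha}(\R^3)$ be a bounded linear extension operator. The function $\Psi_u=\big(\psi_0+E(\widehat\psi-\psi_0)\big)\circ\Phi_{h_u}^{-1}$ has the stated properties. Finally, let $u$ be smooth and $\partial\Omega_u$ of class $C^{m,\alpha}$. Then $\nabla\psi$ is $C^{m-1,\alpha}$ up to the boundary, hence so is $H$ by \eqref{Perturbed}, and $\partial\Omega_u$ is of class $C^{m+1,\alpha}$. By induction, it is smooth.
\end{proof}

\subsection{A uniform calibration}

For $u\in\mathcal U$, $\rho>0$ and $\Omega\subset D$ of finite perimeter, we set
\[
Q_u=G+\tfrac12|\nabla(u+\Psi_u)|^2-p_u,\qquad F_u(\Omega)=\sigma P(\Omega)+\int_\Omega Q_u\,dx,\qquad
v(\rho)=\big|(\Omega\triangle\Omega_u)\cap\{|d|\geq\rho\}\big| .
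\]

\begin{lemma}\label{Lem-Calibration}
After shrinking $\mathcal U$, there are constants $\delta\in(0,\delta_0/2)$, $C_0>0$ and $(C_\rho)_{0<\rho\leq\delta}$ with the following property. For every $u\in\mathcal U$ we have $\|h_u\|_\infty\leq\delta/4$, and for every $\Omega\subset D$ of finite perimeter there is a number $\mathcal D\geq0$ such that
\begin{gather}
F_u(\Omega)-F_u(\Omega_u)\geq\mathcal D-C_0\,v(\delta),\label{Cal-1}\\
v(\rho)^{2/3}\leq C_\rho\,\mathcal D\quad\text{ for all }\rho\in(0,\delta]\text{ such that }\|h_u\|_\infty\leq\rho/4,\label{Cal-2}\\
|\Omega\triangle\Omega_u|^2\leq C_0\,\mathcal D.\label{Cal-3}
\end{gather}
\end{lemma}

\begin{proof}
Let $\zeta>0$ be equal, on each component of $S$, to a first eigenfunction of $L$. Then $L\zeta>0$ on $S$. In $\{|d|<\delta_0\}$, define
\[
\tau_u=\frac{d-h_u\circ\pi}{\zeta\circ\pi},\qquad \nu_u=\frac{\nabla\tau_u}{|\nabla\tau_u|},\qquad X_u=\chi_0\,(1-\mu\tau_u^2)\,\nu_u .
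\]
Here $\chi_0$ is a cut-off function with values in $[0,1]$, supported in $\{|d|<\delta_0\}$ and equal to $1$ on $\{|d|\leq\delta_0/2\}$. The constant $\mu>0$ is so small that $\mu\tau_u^2\leq1$. Note that $\nabla\tau_u\cdot\nabla d=1/(\zeta\circ\pi)>0$, so $\nu_u$ is well defined. We extend $X_u$ by zero and set
\[
\Theta_u=\sigma\dv X_u+Q_u .
\]
The map $u\mapsto\Theta_u$ is continuous with values in $C^1(\overline D)$. On $\partial\Omega_u=\{\tau_u=0\}$, the field $X_u$ is the outward normal, and $\Theta_u=0$ by \eqref{Perturbed}.

For $u=u_0$, the level set $\{\tau_{u_0}=t\}$ is the normal graph of $t\zeta$, and $\dv\nu_{u_0}$ is its mean curvature. Together with \eqref{Normal-Derivative}, this gives
\[
\partial_n\Theta_{u_0}=\frac{L\zeta}{\zeta}-\frac{2\sigma\mu}{\zeta^2}\quad\text{ on }S .
\]
We decrease $\mu$ so that this function is positive. By continuity, after shrinking $\mathcal U$, there are $\delta\in(0,\delta_0/2)$ and $c_0>0$ such that $\nabla d\cdot\nabla\Theta_u\geq c_0$ in $\{|d|\leq\delta\}$ and $\|h_u\|_\infty\leq\delta/4$ for all $u\in\mathcal U$. We may also assume that $|\Theta_u|\leq C_0$ in $D$. Integrating along the normals to $S$, we obtain
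\begin{equation}\label{Sign}
(\one_\Omega-\one_{\Omega_u})\,\Theta_u\geq c_0\,|d-h_u\circ\pi|\,\one_{\Omega\triangle\Omega_u}\quad\text{ in }\{|d|\leq\delta\}.
\end{equation}
Denoting by $\partial^*\Omega$ the reduced boundary, we define
\[
\mathcal D=\sigma\int_{\partial^*\Omega}(1-|X_u|)\,d\mathcal H^2+c_0\int_{(\Omega\triangle\Omega_u)\cap\{|d|\leq\delta\}}|d-h_u\circ\pi|\,dx .
\]
The divergence theorem yields
\[
P(\Omega)\geq\int_{\partial^*\Omega}(1-|X_u|)\,d\mathcal H^2+\int_\Omega\dv X_u\,dx,\qquad P(\Omega_u)=\int_{\Omega_u}\dv X_u\,dx .
\]
Combined with \eqref{Sign}, this proves \eqref{Cal-1}.

Assume now that $\|h_u\|_\infty\leq\rho/4$. On $\{|d|\geq\rho/2\}$ we have $1-|X_u|\geq c\rho^2$, with $c>0$ independent of $u$. On $\{\rho/2\leq|d|\leq\rho\}$ we have $|d-h_u\circ\pi|\geq\rho/4$. Let $\chi_\rho$ be the function of $|d|$ equal to $0$ for $|d|\leq\rho/2$, to $1$ for $|d|\geq\rho$, and affine in between. Its support does not meet $\partial\Omega_u$. The Sobolev inequality in $BV(\R^3)$, applied to $\chi_\rho\one_{\Omega\triangle\Omega_u}$, therefore gives
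\[
v(\rho)^{2/3}\leq C\,\mathcal H^2\big(\partial^*\Omega\cap\{|d|\geq\rho/2\}\big)+\frac{2C}\rho\,\big|(\Omega\triangle\Omega_u)\cap\{\rho/2\leq|d|\leq\rho\}\big|\leq C_\rho\,\mathcal D .
\]
This is \eqref{Cal-2}.

Finally, the subset of $\{|d|\leq\delta\}$ where $|d-h_u\circ\pi|\leq t$ has measure at most $Ct$. Hence the second term of $\mathcal D$ controls $|(\Omega\triangle\Omega_u)\cap\{|d|\leq\delta\}|^2$. Since also $v(\delta)^2\leq|D|^{4/3}C_\delta\mathcal D$, we get \eqref{Cal-3} after increasing $C_0$.
\end{proof}

\subsection{Approximation of harmonic fields by currents in $\omega$}

We use inductors of the form $j=\curl m$, with $m\in C_c^\infty(\omega;\R^3)$. For them,
\begin{equation}\label{Magnetization}
B_j=m+\nabla u_m,\qquad u_m=\Gamma*\dv m .
\end{equation}
In particular, $u_m$ is harmonic in $D$ and $B_j=\nabla u_m$ there.

\begin{lemma}\label{Lem-Runge}
Let $K\subset D$ be a compact set with connected complement. Let $Y_1,\dots,Y_N$ be vector fields with harmonic components in $\R^3\setminus K$, no nontrivial linear combination of which is a gradient in $\R^3\setminus K$. Then, for every function $w$ harmonic near $K$, every $z\in\R^N$ and every $\eta>0$, there is $m\in C_c^\infty(\omega;\R^3)$ such that
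\[
\|u_m-w\|_{C^0(K)}\leq\eta,\qquad \Big|\int m\cdot Y_l\,dx-z_l\Big|\leq\eta\quad(1\leq l\leq N).
\]
\end{lemma}

\begin{proof}
Let $\lambda$ be a signed measure on $K$ and $\xi\in\R^N$ be such that $\int u_m\,d\lambda+\sum_l\xi_l\int m\cdot Y_l=0$ for all $m$. By the Hahn--Banach theorem, it suffices to prove that $\xi=0$ and $\int w\,d\lambda=0$.

The assumption means that $\nabla(\Gamma*\lambda)=\sum_l\xi_lY_l$ in $\omega$. By analyticity, this holds in all of $\R^3\setminus K$. Hence $\xi=0$. The function $\Gamma*\lambda$ is then constant outside $K$, and this constant is zero because of the decay at infinity. Multiplying $w$ by a cut-off function, we can write $w=\Gamma*\varphi$ on $K$ with $\varphi\in C_c^\infty(\R^3\setminus K)$. Thus $\int w\,d\lambda=\int\varphi\,(\Gamma*\lambda)\,dx=0$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm-Main}}

We shrink $\mathcal U$ and increase $C_0$ so that, for all $u\in\mathcal U$, the set $\Omega_u$ is as close to $\Omega_1$ as (i) requires, and
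\begin{equation}\label{Bounds}
|\nabla\Psi_u|\leq C_0,\qquad \tfrac12|\nabla(u+\Psi_u)|^2\leq C_0\qquad\text{ in }D .
\end{equation}

\paragraph{First step: choice of the target field.}
We choose successively $v_0>0$, $\rho\in(0,\delta]$ and $M>0$ such that
\begin{equation}\label{Constants}
C_0C_\delta\,v_0^{1/3}\leq\tfrac14,\qquad |\{|d|\leq\rho\}|\leq\frac{v_0}6,\qquad M\,\frac{v_0}6\geq C_0|D| .
\end{equation}
Let $\rho'\in(\rho,\delta_0)$ and $K_0=\{d\leq\rho'\}$. Let $K_1$ be a finite union of disjoint closed balls contained in the open set $D\setminus K_0$, and let $K_1'$ be the union of slightly smaller concentric balls. By Vitali's covering theorem, we can choose $\rho'$, $K_1$ and $K_1'$ so that the set
\[
Z=\{x\in D:d(x)>\rho\}\setminus K_1'
\]
has arbitrarily small measure. We require
\begin{equation}\label{Small-Z}
|Z|\leq\frac{v_0}6,\qquad C_0C_\rho|Z|^{1/3}\leq\tfrac14 .
\end{equation}
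The set $\R^3\setminus K_0$ is diffeomorphic to $\Omega_1^e$, hence connected. It remains connected after the removal of finitely many disjoint closed balls. So $K=K_0\cup K_1$ has a connected complement. We define a harmonic function near $K$ by
\[
w=u_0\ \text{ near }K_0,\qquad w=Rx_1\ \text{ near }K_1,\qquad R=1+C_0+\sqrt{2(M+C_0)} .
\]

\paragraph{Second step: every good approximation of $w$ gives (i), (ii) and (iii).}
Fix $\chi\in C_c^\infty(\{d<\rho'\})$ equal to $1$ on $\{d\leq\rho\}$. Let $m\in C_c^\infty(\omega;\R^3)$ satisfy $\|u_m-w\|_{C^0(K)}\leq\eta_0$, and set
\begin{equation}\label{Truncation}
j=\curl m,\qquad u=u_0+\chi\,(u_m-u_0).
\end{equation}
By interior estimates for harmonic functions, $\|u-u_0\|_{C^6}\leq C\eta_0$ and $\|\nabla(u_m-w)\|_{C^0(K_1')}\leq C\eta_0$. We fix $\eta_0$ so small that, for all such $m$,
\[
u\in\mathcal U,\qquad \|h_u\|_\infty\leq\rho/4,\qquad |\nabla u_m|\geq R-1\ \text{ on }K_1' .
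\]
Set $\Omega_*=\Omega_u$. It is a shape, since $u$ is smooth, and it satisfies (i). We have $B_j=\nabla u$ in the neighbourhood $\{d<\rho\}$ of $\overline{\Omega_*}$. Hence $\Psi_u$ solves \eqref{Neumann} in $\Omega_*^e$, and (ii) follows from \eqref{Perturbed}.

Let $\Omega\subset D$ have finite perimeter and volume $|\Omega_*|$. By \eqref{Bounds} and the choice of $R$, the difference
\[
\tfrac12|B_j+\nabla\Psi_u|^2-\tfrac12|\nabla(u+\Psi_u)|^2
\]
is zero on $\{d\leq\rho\}$, at least $M$ on $K_1'$, and at least $-C_0$ on $Z$. Lemma \ref{Lem-Dual}, the equality of the volumes and \eqref{Cal-1} then give
\begin{align}
\mathcal E_j(\Omega)-\mathcal E_j(\Omega_*)&\geq F_u(\Omega)-F_u(\Omega_*)+M|\Omega\cap K_1'|-C_0|\Omega\cap Z|\notag\\
&\geq\mathcal D+\big(M|\Omega\cap K_1'|-C_0v(\delta)\big)-C_0|\Omega\cap Z| .\label{Main-Bound}
\end{align}
Since $\Omega\cap Z\subset(\Omega\triangle\Omega_*)\cap\{|d|\geq\rho\}$, estimates \eqref{Cal-2} and \eqref{Small-Z} imply
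\[
C_0|\Omega\cap Z|\leq C_0|Z|^{1/3}v(\rho)^{2/3}\leq\mathcal D/4 .
\]
We claim that the term in parentheses in \eqref{Main-Bound} is at least $-\mathcal D/4$. If $|\Omega\cap K_1'|\geq v_0/6$, it is nonnegative by \eqref{Constants}. Otherwise, we use the equality of the volumes again:
\[
v(\delta)\leq|\Omega\triangle\Omega_*|=2|\Omega\setminus\Omega_*|\leq2\big(|\{|d|\leq\rho\}|+|Z|+|\Omega\cap K_1'|\big)\leq v_0 .
\]
In that case, \eqref{Cal-2} with $\rho=\delta$ gives $C_0v(\delta)\leq C_0v_0^{1/3}C_\delta\mathcal D\leq\mathcal D/4$, and the claim follows. Therefore
\[
\mathcal E_j(\Omega)-\mathcal E_j(\Omega_*)\geq\frac{\mathcal D}2\geq\frac{|\Omega\triangle\Omega_*|^2}{2C_0}
\]
by \eqref{Cal-3}. This is (iii).

\paragraph{Last step: cancelling the fluxes.}
The inclusions of $\{d<-\delta_0\}$ into $K_0$ and into each $\Omega_u$ are homotopy equivalences. Let $\mathcal C_1,\dots,\mathcal C_N$ be smooth closed curves forming a basis of $H_1(\{d<-\delta_0\};\R)$. If $N=0$, property (iv) is automatic, and Lemma \ref{Lem-Runge} provides $m$ as in the second step. We thus assume $N\geq1$.

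Let $J_l$ be a mollification of the unit current along $\mathcal C_l$, supported in $\{d<-\delta_0\}$, and let $Y_l=\curl(\Gamma*J_l)$. By Amp\`ere's law, the circulation of $Y_l$ along a closed curve of $\R^3\setminus K_0$ is the linking number of this curve with $\mathcal C_l$. By Alexander duality, the linking pairing between $H_1(K_0;\R)$ and $H_1(\R^3\setminus K_0;\R)$ is nondegenerate. Moreover, a closed curve of $\R^3\setminus K_0$ can be deformed so as to avoid the balls of $K_1$. Hence the fields $Y_l$ satisfy the assumption of Lemma \ref{Lem-Runge}.

Let $m$, $j$, $u$ be as in the second step, and let $\mathbf a$ be a vector potential of $B_{j,\Omega_u}$ with $\nabla\mathbf a\in L^2$. It is curl-free in $\Omega_u$. The flux through a closed curve of $\Omega_u$ is the circulation of $\mathbf a$, so it only depends on the homology class of the curve. For $\mathcal C_l$, it equals $\int\mathbf a\cdot J_l=\int B_{j,\Omega_u}\cdot Y_l$. Since $Y_l$ is orthogonal to gradients, \eqref{Magnetization} shows that this flux is
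\begin{equation}\label{Flux}
\int m\cdot Y_l\,dx-I_l(u),\qquad\text{ where }\quad I_l(u)=\int_{\Omega_u}\nabla(u+\Psi_u)\cdot Y_l\,dx .
\end{equation}
The map $I=(I_1,\dots,I_N)$ is continuous on $\mathcal U$ by Lemma \ref{Lem-IFT}.

Let $\eta\leq\eta_0/(N+1)$. We apply Lemma \ref{Lem-Runge} to $(w,I(u_0))$, which gives $m_0$. We also apply it to the zero function and the $l$-th basis vector of $\R^N$, which gives $m_l$. For $t\in[-1,1]^N$, set $m(t)=m_0+\sum_lt_lm_l$. Then $\|u_{m(t)}-w\|_{C^0(K)}\leq(N+1)\eta\leq\eta_0$, so the second step applies to $m(t)$. Let $u(t)$ be given by \eqref{Truncation}. The vector of the fluxes \eqref{Flux} has the form $t+T(t)$, where $T$ is continuous and
\[
|T(t)|_\infty\leq(N+1)\eta+|I(u(t))-I(u_0)|_\infty .
\]
For $\eta$ small enough, the right-hand side is at most $1$ for all $t\in[-1,1]^N$. By Brouwer's theorem, $-T$ has a fixed point $t_*$ in this cube. The inductor $j=\curl m(t_*)$ and the shape $\Omega_{u(t_*)}$ satisfy (i)--(iv). \qed

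\section{The obstruction in $C^2$: proof of Theorem \ref{Thm-C2}}\label{Sec-C2}

Let $S_0=\partial\Omega_0$, let $F=\sigma H+G$ on $S_0$, and let $x_0$ be the unique maximum point of $F$. Suppose that there are equilibria $\Omega_k=\Phi_k(\Omega_0)$, with constants $p_k$, such that $\|\Phi_k-\Id\|_{C^2}\to0$.

The magnetic field is curl-free near $\partial\Omega_k$, on the exterior side, and it is tangent to $\partial\Omega_k$. Since this surface is simply connected, the field is the tangential gradient of a smooth function. Pulling \eqref{Equilibrium} back to $S_0$, we obtain smooth functions $\phi_k$ such that
\[
\tfrac12|\nabla\phi_k|^2_{g_k}=p_k-F_k\quad\text{ on }S_0,
\]
where $g_k\to g$ and $F_k\to F$ uniformly.

Let $x_k^+$ and $x_k^-$ be a maximum point and a minimum point of $\phi_k$. We have $F_k\leq p_k$ on $S_0$, with equality at $x_k^\pm$. Hence $p_k\to\max F$, and both sequences $x_k^\pm$ converge to $x_0$. As the gradients $\nabla\phi_k$ are uniformly bounded,
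\begin{equation}\label{Oscillation}
\max\phi_k-\min\phi_k\longrightarrow0 .
\end{equation}
On the other hand, fix a closed geodesic disc of $(S_0,g)$, of radius $r>0$, that does not contain $x_0$. There is $c>0$ such that $|\nabla\phi_k|_g\geq c$ on this disc for large $k$. The integral curve of $\nabla\phi_k/|\nabla\phi_k|_g$ issued from the centre stays in the disc during the time $r$, and $\phi_k$ increases by at least $cr$ along it. This contradicts \eqref{Oscillation}. \qed

\end{document}
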